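\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
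\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\title[Polarizations for noncommutative deformations]{Polarizations for noncommutative deformations of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the polarizability problem of noncommutative Hodge theory for infinitesimal deformations of polarized manifolds, in the Maurer--Cartan model given by polyvector fields. If the Mukai vectors of three twists of a sheaf of positive rank by powers of an ample line bundle remain Hodge, we show that the periods of the deformation are those of an ordinary polarized deformation, up to a rational $B$-field. No hypothesis is needed when $h^{0,2}=0$. We also compute the Hodge filtration of any compact K\"ahler Poisson manifold in closed form, and deduce that along a line of Poisson structures it is either constant, or polarizable at only countably many points. The two cases are distinguished by an extension of a theorem of Lichnerowicz, Matsushima and Carrell--Lieberman from vector fields to polyvector fields of any degree.
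\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Kontsevich~\cite{Kon08} and Katzarkov--Kontsevich--Pantev~\cite{KKP} conjectured that the periodic cyclic homology of a smooth and proper noncommutative variety carries a pure Hodge structure. Most applications of classical Hodge theory, such as semisimplicity and the theorem of the fixed part, require a polarization as well. For admissible subcategories of derived categories of projective manifolds, one is inherited from the ambient manifold, because the Hodge structure is a direct summand~\cite{Perry}. This argument says nothing about the other main source of examples, namely deformations of projective manifolds in noncommutative directions.

The difficulty is that the classical polarization is built from the grading of cohomology and the Lefschetz decomposition, and neither is visible in a deformed category. Periodic cyclic homology remembers only the parity of the degree. Its natural pairing, the Mukai pairing, has the wrong signs. Moreover, tensoring with an ample line bundle need not deform to a functor, even if every power of the line bundle deforms as an object. We are led to the following \defn{polarizability problem}:
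\begin{quote}
Does a noncommutative deformation of a projective manifold that retains an ample sequence of objects have a polarizable Hodge structure?
\end{quote}

We show that the answer is yes, for a strong reason: the grading and the whole Lefschetz decomposition survive, and the periods are those of a commutative deformation.

Let us be explicit about the scope of this statement. We work with \emph{generalized deformations}, i.e.~Maurer--Cartan elements in the Dolbeault complex of polyvector fields, and with their period map as in \cite{Barannikov,Kon08,LP}. This is the standard model for noncommutative deformations, by the formality theorem~\cite{Kon01,Kon03}. Its period map is expected to agree with the one defined by periodic cyclic homology; for $C^\infty$ Poisson manifolds, the compatibility of the Gauss--Manin connections is proved in \cite{CFW}. We neither prove nor use the corresponding comparison for projective manifolds, so our theorems are statements about this model. In particular, we do not settle the question for arbitrary smooth and proper dg categories.

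\subsection{Polarized deformations}
Let $\X$ be a connected compact K\"ahler manifold. A generalized deformation of $\X$ over a local Artin $\CC$-algebra $R$ has the form
\[
x=\sigma+\mu+\beta,
\]
where $\sigma$ is a bivector, $\mu$ is a Beltrami differential and $\beta$ is a $(0,2)$-form. They describe the noncommutative, commutative and gerby directions, respectively. We say that $x$ is \defn{classical} if $\sigma=\beta=0$. Every generalized deformation determines a filtration $\Phi(x)$ of $\Hh^\bullet(\X;\CC)\otimes R$, which deforms the filtration by the columns of the Hodge diamond; see Section~\ref{sec:periods}. A Hodge class \defn{remains Hodge} if it lies in $\Phi_0(x)$.

The Hodge-theoretic condition for a coherent sheaf $\cE$ to deform is that its Mukai vector $v(\cE)=\ch(\cE)\widehat{\mathrm A}_\X^{1/2}$ remain Hodge. In a deformation of a homogeneous coordinate ring, or more generally of a $\ZZ$-algebra~\cite{AZ,VdB}, a whole sequence of twists $\cE\otimes\cL^k$ deforms. Our main result needs only three of them.

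\begin{mainthm}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:polarization}]\label{thm:A}
Let $\cL$ be an ample line bundle on $\X$, let $\cE$ be a coherent sheaf of positive rank, and put $c=c_1(\cE)/\rank\cE$. Let $x$ be a generalized deformation along which $v(\cE\otimes\cL^k)$ remains Hodge for three distinct integers $k$. Then there is a classical deformation $\mu'$ over the same base, along which $c_1(\cL)$ remains Hodge, such that
\[
\Phi(x)=e^{c}\,\Phi(\mu').
\]
In particular, $\Phi(x)$ is polarizable.
\end{mainthm}

The formula fails for K3 surfaces if ``three'' is replaced by ``two''; see Example~\ref{ex:K3-two}. For many manifolds, including all Fano manifolds, the hypothesis can be dropped entirely:

\begin{mainthm}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:polarization}]\label{thm:B}
If $\Hh^2(\X,\cO_\X)=0$, then every generalized deformation of $\X$ has the same Hodge filtration as a classical deformation, and this filtration is polarizable.
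\end{mainthm}

The proof rests on two observations. Firstly, when $\beta=0$, the period map cannot raise the cohomological degree. Secondly, the period map is equivariant for twisting by $(1,1)$-classes. By the hard Lefschetz theorem, twisting converts a component that lowers the degree by $m$ into one that raises it by $m$. Together, these leave no room for the noncommutative direction to contribute. This use of hard Lefschetz to force the vanishing of operators of negative degree goes back to Deligne's degeneration criterion~\cite{Deligne}.

\subsection{Poisson structures}
For a holomorphic Poisson structure $\sigma$, the filtration $\Phi(\sigma)$ is defined without passing to an Artin base. It was introduced by Kontsevich~\cite{Kon08}, who computed it in the symplectic case. Lindberg and Pym~\cite[Theorem A]{LP} proved that it always defines a pure Hodge structure. They also showed that it is independent of $\sigma$ on projective space, and that when $\widehat{\mathrm A}_\X=1$, the extension classes between consecutive cohomological degrees of the same parity depend exponentially on $\sigma$ \cite[Theorem E]{LP}. In Section~\ref{sec:poisson} we determine the entire filtration. Let $N_\sigma$ denote contraction with $\sigma$ on Dolbeault cohomology, viewed as an operator on $\Hh^\bullet(\X;\CC)$ via the Hodge decomposition.

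\begin{mainthm}[see Theorem~\ref{thm:exp} and Corollary~\ref{cor:dichotomy}]\label{thm:C}
For every Poisson structure $\sigma$ on $\X$, we have $\Phi(\sigma)=\exp(N_\sigma)\Phi(0)$. If $\sigma$ pairs trivially with all holomorphic two-forms, then $\Phi(\hbar\sigma)=\Phi(0)$ for all $\hbar\in\CC$. Otherwise, $\Phi(\hbar\sigma)$ is polarizable for at most countably many $\hbar$.
\end{mainthm}

\subsection{Polyvector fields}
The dichotomy in Theorem~\ref{thm:C} uses the case $p=2$ of the following statement.

\begin{mainthm}[see Theorem~\ref{thm:polyvector}]\label{thm:D}
A holomorphic $p$-vector field on $\X$, with $p\ge1$, acts by zero on Dolbeault cohomology if and only if it pairs trivially with all holomorphic $p$-forms. This holds, in particular, if it has a zero.
\end{mainthm}

For $p=1$, this is part of the classical theory of Lichnerowicz, Matsushima and Carrell--Lieberman~\cite{CL,Matsushima}. The cohomology class obtained by contracting a polyvector field into a power of the K\"ahler form, which controls the answer, also plays a central role in the study of foliations with trivial canonical class~\cite{LPT} and of Poisson degeneracy loci~\cite{DPPT}.

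\section{Generalized deformations and their periods}\label{sec:periods}

Throughout, $\X$ is a connected compact K\"ahler manifold of dimension $n$, and $R$ is a local Artin $\CC$-algebra with maximal ideal $\fm$ and residue field $\CC$. Our reference for classical Hodge theory is \cite{Voisin}.

\subsection{Contraction operators}
Let $\sA=\bigoplus\sA^{p,q}$ be the space of smooth complex differential forms on $\X$. We say that $\sA^{p,q}$ has \defn{degree} $p+q$ and \defn{column} $q-p$. The degree and column of a homogeneous operator are the amounts by which it shifts these gradings. Thus $\del$ has column $-1$ and $\delb$ has column $1$. We identify a form with the operator of left multiplication by it, and all commutators are graded by parity.

Let $\fa^{p,q}$ be the space of $(0,q)$-forms with values in $\wedge^p\cT_\X$. It acts faithfully on $\sA$, by contraction with the polyvector followed by multiplication by the form, through operators of degree $q-p$ and column $p+q$. In this way $\fa=\bigoplus\fa^{p,q}$ becomes a graded commutative algebra of operators. We have
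\begin{equation}\label{eq:cartan}
[\delb,\fa]\subset\fa,\qquad [[\del,\fa],\fa]\subset\fa,\qquad
[\fa^{p,q},\sA^{1,1}]\subset\fa^{p-1,q+1}.
\end{equation}
The first two are the Cartan formulae, and give the Dolbeault differential and the Schouten bracket up to sign. The third holds because a $(1,1)$-form is linear in the holomorphic differentials.

Let $\fa_2=\fa^{2,0}\oplus\fa^{1,1}\oplus\fa^{0,2}$ be the part of column two. We write its elements as $x=\sigma+\mu+\beta$, so that $\sigma,\mu,\beta$ have degrees $-2,0,2$. By \eqref{eq:cartan},
\begin{equation}\label{eq:conjugate}
e^{-x}\,\dd\, e^{x}=\del+b_x+M(x),
\end{equation}
where
\[
b_x=\delb+[\del,x],\qquad M(x)=[\delb,x]+\tfrac12[[\del,x],x]\in\fa .
\]
The three terms on the right of \eqref{eq:conjugate} have columns $-1$, $1$ and $3$.

\begin{definition}
A \defn{generalized deformation} of $\X$ over $R$ is an element $x\in\fa_2\otimes\fm$ such that $M(x)=0$. It is \defn{untwisted} if $\beta=0$, and \defn{classical} if $\sigma=\beta=0$.
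\end{definition}

A classical deformation is a solution of the Kodaira--Spencer equation. Note that if $\sigma+\mu$ is an untwisted deformation, then $\mu$ is a classical one, because $M(\mu)$ is the component of $M(\sigma+\mu)$ of degree one. Likewise, an element $\sigma\in\fa^{2,0}$ satisfies $M(\sigma)=0$ if and only if it is a holomorphic Poisson structure.

\subsection{The Hodge filtration}
Put $\Hh=\Hh^\bullet(\X;\CC)=\bigoplus\Hh^{p,q}$. For $w\in\ZZ$, let $G_w\subset\sA$ and $\Phi_w\subset\Hh$ be the sums of the columns $w,w-2,w-4,\ldots$ of $\sA$ and $\Hh$, respectively. We use the same symbols for their tensor products with $R$. We equip $\Hh$ with the rational structure
\[
\Hh_\QQ=\bigoplus_k\Hh^k\big(\X;\QQ(\lfloor k/2\rfloor)\big),
\]
which contains all Mukai vectors. Its even part is a pure Hodge structure of weight zero with $F^p=\Phi_{-2p}$, and its odd part is pure of weight one with $F^p=\Phi_{1-2p}$.

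\begin{definition}
The \defn{Hodge filtration} of a generalized deformation $x$ consists of the submodules
\[
\Phi_w(x)=\{\,[\alpha] : \alpha\in e^xG_w,\ \dd\alpha=0\,\}\subset\Hh\otimes R .
\]
The same formula, with $R=\CC$, defines $\Phi(\sigma)$ for a Poisson structure $\sigma$.
\end{definition}

\begin{example}\label{ex:classical}
A classical deformation $\mu$ acts on $\sA\otimes R$ by a derivation of degree zero. Hence $e^\mu$ is an algebra automorphism. It carries $\sA^{1,0}$ to the forms of type $(1,0)$ for the deformed complex structure, so $\Phi(\mu)$ is the usual Hodge filtration of the deformation, re-indexed by columns; cf.~\cite{FM}.
\end{example}

\begin{definition}
A \defn{polarization} of $\Phi(x)$ is a rational bilinear form $Q$ on $\Hh_\QQ$ that is the orthogonal sum of polarizations of the even and odd Hodge structures $\Phi$, and satisfies
\[
Q\big(\Phi_w(x),\Phi_{w'}(x)\big)=0\qquad\textrm{whenever } w+w'<0.
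\]
\end{definition}

Thus we impose the first Hodge--Riemann relation over $R$, and the second, which is an open condition, at the closed point.

\subsection{The period operator}
Choose a K\"ahler metric and identify $\Hh$ with the harmonic forms. Let $\Pi$ be the harmonic projection and let $h$ be the composition of $\delb^*$ with the Green operator of the $\delb$-Laplacian. The K\"ahler identities give
\[
\delb h+h\delb=1-\Pi,\qquad \del h+h\del=0,\qquad
\Pi\del=\del\Pi=\Pi\delb=\delb\Pi=0 .
\]
The operator $\del h$ has degree zero and column $-2$. Suppose that $x\in\fa_2\otimes\fm$, or that $x\in\fa^{2,0}$. Then $\del hx$ and $x\del h$ are nilpotent and preserve columns, so we may define
\begin{equation}\label{eq:P}
P(x)=\Pi\, e^x\sum_{k\ge0}(\del hx)^k\,\Big|_{\Hh}.
\end{equation}
This operator is unipotent, and its part that is linear in $x$ is $\Pi x$. The following is a variant of the Tian--Todorov recursion, in the form used in \cite{LRY}.

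\begin{proposition}\label{prop:P}
If $x$ is a generalized deformation or a Poisson structure, then $\Phi(x)=P(x)\Phi$.
\end{proposition}

\begin{proof}
Write $b=b_x$, and put $I=\sum_k(\del hx)^k\Pi$ and $\Pi'=\Pi\sum_k(x\del h)^k$, so that
\[
I=\Pi+\del hxI,\qquad \Pi'=\Pi+\Pi'x\del h .
\]
Since $\del h\del=0$, we have $\del I=0$, $\Pi'\del=0$ and $\Pi'I=\Pi$. We claim that $bI=0$ and $\Pi'b=0$. The equation $M(x)=0$ reads
\begin{equation}\label{eq:MC}
\delb x-x\delb=-\tfrac12\del x^2+x\del x-\tfrac12x^2\del .
\end{equation}
We have $\delb I=-\del\delb hxI=-\del xI+\del h\delb xI$, and therefore $bI=\del h\,\delb xI$. By \eqref{eq:MC}, $\delb xI=x(bI)-\tfrac12\del x^2I$. Hence $bI=\del hx(bI)$, which forces $bI=0$ by nilpotence. Similarly, $\Pi'\delb=\Pi'x\del+\Pi'x\delb\del h$, so $\Pi'b=\Pi'x\delb\,\del h$. By \eqref{eq:MC}, $\Pi'x\delb=(\Pi'b)x+\tfrac12\Pi'x^2\del$. Hence $\Pi'b=(\Pi'b)x\del h$, and so $\Pi'b=0$.

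By \eqref{eq:conjugate}, the form $e^xI\alpha$ is closed for every harmonic $\alpha$, and its class is $P(x)\alpha$. As $I$ preserves columns, this shows that $P(x)\Phi_w\subset\Phi_w(x)$. Conversely, let $e^x\eta$ be closed, with $\eta\in G_w$, and write its class as $P(x)\alpha$. Then $\eta-I\alpha$ lies in the image of $\del+b$. Applying $\Pi'$, we find $\alpha=\Pi'\eta\in\Phi_w$.
\end{proof}

\subsection{The period coordinate}
Let $\fn\subset\End(\Hh)$ be the span of the even operators of positive column, and let $\fp$ be the span of the even operators of nonpositive column. Thus $\fp$ is the algebra of operators preserving $\Phi$. By induction on the powers of $\fm$, every even operator $g\equiv1\bmod\fm$ factors as
\begin{equation}\label{eq:LU}
g=(1+Z)\,g',\qquad Z\in\fn\otimes\fm,\quad g'\in1+\fp\otimes\fm .
\end{equation}
Since $\fn\cap\fp=0$, the filtration $g\Phi=(1+Z)\Phi$ determines $Z$.

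\begin{definition}
For $x\in\fa_2\otimes\fm$, the \defn{period coordinate} $Z(x)\in\fn\otimes\fm$ is obtained by applying \eqref{eq:LU} to $P(x)$. We denote its component of degree $j\in2\ZZ$ by $Z_j(x)$.
\end{definition}

\begin{lemma}\label{lem:Z}
Let $x$ be a generalized deformation.
\begin{enumerate}
\item A class $v\in\Hh$ of column zero lies in $\Phi_0(x)$ if and only if $Z(x)v=0$.
\item If $x=\sigma+\mu$ is untwisted, then $Z_j(x)=0$ for $j>0$, and $Z_0(x)=Z(\mu)$. In particular, $Z(x)1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the element $(1+Z(x))^{-1}v-v$ is a sum of terms of positive column. Hence $(1+Z(x))^{-1}v$ lies in $\Phi_0$ if and only if it equals $v$.

For (2), formula \eqref{eq:P} shows that $P(x)$ lies in the algebra of operators of nonpositive degree, and that its component of degree zero is $P(\mu)$. This algebra is graded by columns, so the factorization \eqref{eq:LU} takes place inside it. Projection to degree zero is a homomorphism on this algebra that preserves columns, so it sends the factorization of $P(x)$ to that of $P(\mu)$. Finally, $Z(x)1$ has degree zero and positive column, so it vanishes.
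\end{proof}

\begin{lemma}\label{lem:small}
Let $J\subset\fm$ be an ideal with $\fm J=0$, and let $x=\sigma+\mu+\beta$ be a generalized deformation with $\beta\in\sA^{0,2}\otimes J$. Then $\sigma+\mu$ is a generalized deformation, $\delb\beta=0$, and
\[
Z(x)=Z(\sigma+\mu)+[\beta],
\]
where $[\beta]\in\Hh^{0,2}\otimes J$ acts by the cup product.
\end{lemma}

\begin{proof}
Since $\fm J=0$, we have $M(x)=M(\sigma+\mu)+\delb\beta$. The first term has degrees at most one, and the second has degree three, so both vanish. For the same reason, $P(x)=P(\sigma+\mu)+\Pi\beta$, and $\Pi\beta$ acts on $\Hh$ as the cup product with $[\beta]$. If $P(\sigma+\mu)=(1+Z)g'$ as in \eqref{eq:LU}, then $P(x)=(1+Z+[\beta])g'$.
\end{proof}

\section{\texorpdfstring{$B$}{B}-field transformations}\label{sec:B}

We need two symmetries of the period map. Both are instances of the $B$-field transformations of generalized complex geometry~\cite{Gualtieri}.

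\subsection{Twisting}
The first symmetry models conjugation by the functor of tensoring with a line bundle.

\begin{lemma}\label{lem:twist}
Let $\theta$ be a closed $(1,1)$-form with class $c$, and let $x$ be a generalized deformation. Then $x^\theta:=e^{-\theta}xe^{\theta}$ is a generalized deformation, and
\[
\Phi(x^\theta)=e^{-c}\,\Phi(x),\qquad Z(x^\theta)=e^{-c}Z(x)e^{c}.
\]
\end{lemma}

\begin{proof}
We have $x^\theta\in\fa_2\otimes\fm$ by \eqref{eq:cartan}. The operator $e^\theta$ commutes with $\del$ and $\delb$, so $M(x^\theta)=0$. It also preserves columns, so $e^{x^\theta}G_w=e^{-\theta}e^xG_w$. This gives the first formula. The second follows because conjugation by $e^c$ preserves $\fn$ and $e^c\Phi=\Phi$.
\end{proof}

\subsection{Gauge transformations}
The second symmetry changes $\beta$ by an exact form, to leading order.

\begin{lemma}\label{lem:gauge}
Let $x$ be a generalized deformation and let $\gamma\in\sA^{0,1}\otimes\fm$. There is a generalized deformation $\gamma*x$, compatible with base change, such that
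\[
e^{\gamma*x}=e^{-\dd\gamma}\,e^x\,e^{\del\gamma}.
\]
We have $\Phi(\gamma*x)=\Phi(x)$. If $\fm\gamma=0$, then $\gamma*x=x-\delb\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:cartan}, the equation
\[
\frac{\dd x_s}{\dd s}=-[b_{x_s},\gamma],\qquad x_0=x
\]
is an affine differential equation in $\fa_2\otimes\fm$. Its linear part is nilpotent, so it has a unique polynomial solution. Put $\gamma*x=x_1$. The odd element $\gamma\in\fa$ has vanishing commutator with $x_s$ and with $M(x_s)$. Taking its commutator with \eqref{eq:conjugate} therefore gives
\[
e^{-x_s}(\dd\gamma)\,e^{x_s}=\del\gamma+[b_{x_s},\gamma].
\]
It follows that $Y_s=e^{x_s}e^{-s\,\del\gamma}$ satisfies $\dd Y_s/\dd s=-(\dd\gamma)Y_s$, which proves the formula for $e^{\gamma*x}$. Consequently
\[
e^{-\gamma*x}\,\dd\,e^{\gamma*x}=e^{-\del\gamma}(\del+b_x)e^{\del\gamma}.
\]
As $\del\gamma$ has type $(1,1)$, the right side has no component of column three, so $M(\gamma*x)=0$. The filtrations agree because $e^{\del\gamma}$ preserves $G_w$ and $e^{-\dd\gamma}$ acts trivially on cohomology. The last statement is clear from the differential equation.
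\end{proof}

We say that $x$ can be \defn{gauged to} $x'$ if $x'$ is obtained from $x$ by finitely many operations $\gamma*(-)$. Such operations lift along surjections of Artin algebras, by lifting the forms $\gamma$.

\subsection{Untwisting}
The gerby direction is detected by the unit class.

\begin{proposition}\label{prop:untwist}
If $Z(x)1=0$, then $x$ can be gauged to an untwisted deformation.
\end{proposition}

\begin{proof}
We use induction on the length of $R$, the case $R=\CC$ being trivial. Choose a nonzero ideal $J\subset\fm$ with $\fm J=0$. By induction and lifting, we may assume that $\beta\in\sA^{0,2}\otimes J$. Lemmas~\ref{lem:Z} and~\ref{lem:small} give $[\beta]=Z(x)1=0$. Thus $\beta=\delb\gamma$ for some $\gamma\in\sA^{0,1}\otimes J$, and $\gamma*x$ is untwisted.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $J\subset\fm$ be an ideal with $\fm J=0$, and suppose that $Z(x)1\equiv0\bmod J$. Then $Z_j(x)=0$ for $j>2$, and $Z_2(x)$ is the cup product with a class in $\Hh^{0,2}\otimes J$.
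\end{corollary}

\begin{proof}
By Proposition~\ref{prop:untwist} over $R/J$, we can gauge $x$ so that $\beta\in\sA^{0,2}\otimes J$. This does not change $Z(x)$. Now apply Lemmas~\ref{lem:Z} and~\ref{lem:small}.
\end{proof}

\section{Polarized deformations}\label{sec:polarized}

\subsection{The Lefschetz algebra}
Let $a\in\Hh^{1,1}$ be a nonzero complex multiple of a K\"ahler class, represented by a closed $(1,1)$-form $\omega$, and let $L$ be the cup product with $a$. By the hard Lefschetz theorem, $L$ and the operator $\deg-n$ belong to a Lie algebra $\fs\cong\mathfrak{sl}_2$ of operators on $\Hh$ that preserve columns. In the adjoint representation on $\End(\Hh)$, the weight of an operator is its degree. The representation theory of $\mathfrak{sl}_2$ therefore gives the following.

\begin{lemma}\label{lem:sl2}
Let $T\in\End(\Hh)\otimes R$ be homogeneous.
\begin{enumerate}
\item If $T$ has degree $-m<0$ and $(\ad L)^mT=0$, then $T=0$.
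\item If $T$ has degree zero and $[L,T]=0$, then $T$ commutes with $\fs$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to classical periods}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $x$ be a generalized deformation of $\X$ over $R$. Assume one of the following:
\begin{enumerate}
\item[(a)] There is a class $v=v_0+v_2+\cdots$, with $v_{2j}\in\Hh^{j,j}$ and $v_0\neq0$, such that $e^{ta}v\in\Phi_0(x)$ for three distinct values of $t\in\CC$. In this case put $c=v_2/v_0$.
\item[(b)] We have $\Hh^{0,2}=0$. In this case put $c=0$.
\end{enumerate}
Then there is a classical deformation $\mu'$ over $R$ such that $\Phi(x)=e^c\Phi(\mu')$. Moreover, $\Phi(\mu')$ is preserved by $\fs$, and $a\in\Phi_0(\mu')$.
\end{theorem}

\begin{proof}
In case (a), choose a closed $(1,1)$-form $\theta$ representing $c$, and replace $x$ by $x^\theta$ and $v$ by $e^{-c}v/v_0$. By Lemma~\ref{lem:twist}, this reduces us to the case in which $v_0=1$ and $v_2=c=0$.

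We claim that $Z=Z(x)$ commutes with $\fs$, and argue by induction on the length of $R$. If $R=\CC$ then $Z=0$. Otherwise, choose a nonzero ideal $J\subset\fm$ with $\fm J=0$. By induction, $Z$ commutes with $\fs$ modulo $J$. In particular, modulo $J$ it has degree zero, and hence kills the class $1$. For $t\in\CC$, put
\[
Z^t=Z(x^{t\omega})=e^{-t\ad L}Z .
\]
Then $Z^t\equiv Z\bmod J$, so Corollary~\ref{cor:bound} applies to $x^{t\omega}$ for every $t$.

The corollary says, firstly, that $Z^t$ has no components of degree greater than two. The coefficient of $t^i$ in its component of degree $j+2i$ is a nonzero multiple of $(\ad L)^iZ_j$. Hence
\[
(\ad L)^iZ_j=0\qquad\textrm{whenever } j+2i>2 .
\]
For $j\le-4$, we may take $i=-j$ and conclude from Lemma~\ref{lem:sl2} that $Z_j=0$. Thus $Z=Z_{-2}+Z_0+Z_2$. Secondly, the component of $Z^t$ of degree two is a cup product. We may therefore write
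\begin{equation}\label{eq:quadratic}
Z_2-t[L,Z_0]+\tfrac{t^2}{2}(\ad L)^2Z_{-2}=\beta_0+t\beta_1+t^2\beta_2
\end{equation}
as operators, for some classes $\beta_i\in\Hh^{0,2}\otimes J$.

We now show that the classes $\beta_i$ vanish. This is clear in case (b). In case (a), Lemmas~\ref{lem:Z} and~\ref{lem:twist} translate the hypothesis into the equation $Z^tv=0$ for three values of $t$. Since $v_0=1$ and $v_2=0$, the component of this equation in $\Hh^2\otimes R$ is
\[
\beta_0+t\beta_1+t^2\beta_2+Z_{-2}v_4=0 .
\]
A quadratic polynomial with three roots is zero, so $\beta_1=\beta_2=0$ and $\beta_0=-Z_{-2}v_4$. By \eqref{eq:quadratic} and Lemma~\ref{lem:sl2}, the vanishing of $\beta_2$ implies that $Z_{-2}=0$. Hence $\beta_0=0$ as well.

In both cases, \eqref{eq:quadratic} now gives $Z_2=0$, $[L,Z_0]=0$ and $Z_{-2}=0$. By Lemma~\ref{lem:sl2}, the operator $Z=Z_0$ commutes with $\fs$, proving the claim.

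It follows that $\Phi(x)=(1+Z)\Phi$ is preserved by $\fs$, that $Z1=0$, and that $Za=LZ1=0$. By Proposition~\ref{prop:untwist}, we can gauge $x$ to an untwisted deformation $\sigma'+\mu'$. Then $Z=Z_0=Z(\mu')$ by Lemma~\ref{lem:Z}, so $\Phi(x)=\Phi(\mu')$.
\end{proof}

\subsection{The polarization}
To obtain rational structures, we take $a$ to be the first Chern class of an ample line bundle. This is possible in case (b), since a compact K\"ahler manifold with $\Hh^{0,2}=0$ is projective.

\begin{corollary}\label{cor:polarization}
In the situation of Theorem~\ref{thm:main}, suppose that $a=c_1(\cL)$ with $\cL$ ample, and that $c\in\Hh_\QQ$. Let $Q_a$ be the direct sum of the polarizations of the groups $\Hh^k(\X;\QQ(\lfloor k/2\rfloor))$ defined by the Lefschetz decomposition. Then
\[
Q(\alpha,\alpha')=Q_a(e^{-c}\alpha,e^{-c}\alpha')
\]
is a polarization of $\Phi(x)$.
\end{corollary}

\begin{proof}
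The operator $e^c$ is an automorphism of the rational Hodge structures $\Phi$, so it suffices to show that $Q_a$ polarizes $\Phi(\mu')$. We have $Q_a(\alpha,\alpha')=\int_\X\alpha\wedge S\alpha'$, where $S$ sends $L^j\pi$, for $\pi$ primitive of degree $m$, to a multiple of $L^{n-m-j}\pi$ with coefficient depending only on $j$ and $m$. Thus $S$ lies in the associative algebra generated by $\fs$, and preserves $\Phi(\mu')$.

By Example~\ref{ex:classical}, $e^{\mu'}$ is a degree-preserving algebra automorphism, and it is the identity on $\sA^{n,n}$. For $\eta\in G_w$ and $\eta'\in G_{w'}$ with $w+w'<0$, we therefore have
\[
\int_\X e^{\mu'}\eta\wedge e^{\mu'}\eta'=\int_\X\eta\wedge\eta'=0,
\]
as required.
\end{proof}

Taking $v=v(\cE)$ gives Theorem~\ref{thm:A}, since $v(\cE\otimes\cL^k)=e^{ka}v(\cE)$. Case (b) gives Theorem~\ref{thm:B}.

\begin{remark}
The form $Q$ depends only on $a$ and $c$. Hence the corollary applies equally to formal deformations over complete local algebras, by passing to their Artin quotients.
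\end{remark}

\begin{remark}
Under the hypotheses of Theorem~\ref{thm:main}, a Hodge class $u$ remains Hodge along $x$ if and only if every homogeneous component of $e^{-c}u$ remains Hodge along $\mu'$. The noncommutative direction thus creates no new Hodge-theoretic obstructions to deforming sheaves.
\end{remark}

\begin{example}[K3 surfaces, part 1]\label{ex:K3-two}
Let $\X$ be a projective K3 surface and let $R=\CC[\epsilon]/(\epsilon^2)$. For any $\delb$-closed $\sigma,\mu,\beta$, the element $x=\epsilon(\sigma+\mu+\beta)$ is a generalized deformation, with $Z(x)=\Pi x$; these are the first-order deformations of \cite{Toda}. For $v=v(\cO_\X)=1+v_4$, the class $e^{ta}v$ remains Hodge if and only if
\[
[\beta]+t\,[\mu(\omega)]+N_\sigma\big(\tfrac{t^2}{2}a^2+v_4\big)=0
\]
in $\Hh^{0,2}\cong\CC$. Every polynomial in $t$ of degree at most two arises from some choice of $\sigma,\mu,\beta$, and it has degree exactly two when $\sigma\neq0$. So any two powers of $\cL$ remain Hodge along some deformation with $Z_{-2}(x)=\epsilon N_\sigma\neq0$. On the other hand, the period coordinate of a filtration $e^c\Phi(\mu')$ has no components of negative degree. Hence three values of $t$ are needed in Theorem~\ref{thm:main}.
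\end{example}

\section{Poisson structures and polyvector fields}\label{sec:poisson}

We now drop all hypotheses on Hodge classes. We keep the notation $a,\omega,L$ from Section~\ref{sec:polarized}, and take $\omega$ to be a K\"ahler form.

\subsection{The action on Dolbeault cohomology}
A holomorphic $p$-vector field $\xi\in\fa^{p,0}$ has vanishing commutator with $\delb$. It therefore induces an operator $N_\xi=\Pi\xi$ on $\Hh$ of degree $-p$.

\begin{theorem}\label{thm:polyvector}
For a holomorphic $p$-vector field $\xi$ with $1\le p\le n$, the following statements are equivalent:
\begin{enumerate}
\item $N_\xi=0$.
\item The pairing $\langle\xi,\eta\rangle$ vanishes for every holomorphic $p$-form $\eta$.
\item The class of the $(0,p)$-form $\xi(\omega^p)$ in $\Hh^p(\X,\cO_\X)$ is zero.
\end{enumerate}
They hold whenever $\xi$ has a zero.
\end{theorem}

\begin{proof}
Statement (2) says that $N_\xi$ vanishes on $\Hh^{p,0}$, so it follows from (1). A calculation in a unitary frame gives
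\[
\xi(\omega^p)\wedge\eta\wedge\omega^{n-p}=C\,\langle\xi,\eta\rangle\,\omega^n
\]
for a constant $C$ depending only on $n$ and $p$. By hard Lefschetz, the classes $\eta\wedge\omega^{n-p}$ exhaust $\Hh^{n,n-p}$, which is dual to $\Hh^{0,p}$. Hence (2) implies (3).

By \eqref{eq:cartan}, the $p$-fold commutator $[\cdots[\xi,\omega],\ldots,\omega]$ is multiplication by a $(0,p)$-form. Applying it to the function $1$ shows that this form is $\xi(\omega^p)$. Thus (3) implies that $(\ad L)^pN_\xi=0$, and (1) follows from Lemma~\ref{lem:sl2}.

Finally, $\langle\xi,\eta\rangle$ is a holomorphic function on $\X$, hence constant. So (2) holds if $\xi$ has a zero.
\end{proof}

\begin{remark}
For $p=1$ these conditions also imply that $\xi$ has a zero~\cite{CL}. This converse fails for $p\ge2$. The bundle $\wedge^2\cT_{\mathbb P^4}$ is globally generated of rank six, so its general section vanishes nowhere, while (2) holds trivially.
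\end{remark}

\subsection{The Poisson--Hodge filtration}
Formula \eqref{eq:P} involves the Green operator, so a priori $\Phi(\sigma)$ depends on more than the action of $\sigma$ on cohomology. In fact, the higher terms make no contribution.

\begin{theorem}\label{thm:exp}
For every Poisson structure $\sigma$ on $\X$, we have $\Phi(\sigma)=\exp(N_\sigma)\Phi$.
\end{theorem}

\begin{proof}
For any $x\in\fa_2$, formulae \eqref{eq:P} and \eqref{eq:LU}, applied over the algebras $\CC[\hbar]/(\hbar^m)$, define a series $Z(\hbar x)\in\fn[[\hbar]]$ with linear term $\hbar\,\Pi x$. Write
\[
1+Z(\hbar x)-\exp(\hbar\,\Pi x)=\sum_{k\ge2}\hbar^kE_k(x).
\]
Then $E_k$ is a homogeneous polynomial function of $x$ of degree $k$, and the operator $E_k(\sigma)$ has degree $-2k$. We shall prove that $E_k(\sigma)=0$.

Firstly, $E_k(\beta)=0$ for every $\delb$-closed $(0,2)$-form $\beta$. Indeed, write $\beta=\beta'+\delb\gamma$ with $\beta'$ harmonic. The form $\beta'+\dd\gamma$ is closed, and differs from $\beta$ by a form of type $(1,1)$. Hence $e^{\hbar\beta}G_w=e^{\hbar(\beta'+\dd\gamma)}G_w$, and so $\Phi(\hbar\beta)=e^{\hbar[\beta]}\Phi$. Since $\hbar\beta$ is a generalized deformation, this means that $1+Z(\hbar\beta)=e^{\hbar[\beta]}$.

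Secondly, by \eqref{eq:cartan}, we have $\sigma^{t\omega}=\sigma+t\mu+t^2\beta$ for some $\mu\in\fa^{1,1}$ and some $\delb$-closed $(0,2)$-form $\beta$. Applying Lemma~\ref{lem:twist} to $\hbar\sigma$, and to the linear term of $Z(\hbar\sigma)$, we obtain
\[
e^{-t\ad L}E_k(\sigma)=E_k(\sigma+t\mu+t^2\beta).
\]
The coefficient of $t^{2k}$ on the right is $E_k(\beta)=0$. Hence $(\ad L)^{2k}E_k(\sigma)=0$, and $E_k(\sigma)=0$ by Lemma~\ref{lem:sl2}.

Consequently, the polynomial $\exp(-\hbar N_\sigma)P(\hbar\sigma)$ has all of its coefficients in $\fp$. We conclude by setting $\hbar=1$ and applying Proposition~\ref{prop:P}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If $\sigma$ pairs trivially with all holomorphic two-forms, then $\Phi(\hbar\sigma)=\Phi$ for all $\hbar\in\CC$. Otherwise, the Hodge structure defined by $\Phi(\hbar\sigma)$ on the even cohomology is polarizable for at most countably many $\hbar$.
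\end{corollary}

\begin{proof}
The first statement follows from Theorems~\ref{thm:polyvector} and~\ref{thm:exp}. For the second, restrict to the even cohomology, where $N_\sigma\neq0$. The operator $\exp(\hbar N_\sigma)$ preserves the rational subspaces $\Hh^{\le j}$ of degree at most $j$, and is the identity on their successive quotients. Hence these subspaces are Hodge substructures for $\Phi(\hbar\sigma)$, and the successive quotients carry their classical Hodge structures.

A polarizable Hodge structure is semisimple. So if $\Phi(\hbar\sigma)$ is polarizable, this flag splits, and $\Phi(\hbar\sigma)=g\Phi$ for some rational linear automorphism $g$. There are only countably many such $g$. But the map $\hbar\mapsto\exp(\hbar N_\sigma)\Phi$ is injective, because $N_\sigma$ is a nonzero element of $\fn$.
\end{proof}

\begin{example}[K3 surfaces, part 2]
Let $\sigma\neq0$ be a Poisson structure on a K3 surface, and let $\eta$ be the holomorphic two-form with $\langle\sigma,\eta\rangle=1$. Then $\Phi_{-2}(\hbar\sigma)$ is spanned by $\eta+\hbar$, as in \cite{Kon08}. By Corollary~\ref{cor:dichotomy}, this Hodge structure is not polarizable for very general $\hbar$, even if the surface is projective. So some hypothesis on Hodge classes is necessary in Theorem~\ref{thm:A}.
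\end{example}

\begin{example}[Poisson structures with a zero]
If $\X$ is projective and $\sigma$ vanishes at a point, then $\Phi(\sigma)=\Phi$ is polarized by $Q_a$, whatever the Hodge numbers of $\X$. The same holds for every Poisson structure on a rationally connected manifold, since such a manifold has no holomorphic two-forms.
\end{example}

\end{document}
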